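\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}

\title[Surface algebras of the torus with one boundary component]{Surface algebras of the torus with one boundary component: a short proof of the derived classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amiot proved that the surface algebras of a marked torus with one boundary component are classified up to derived equivalence by the greatest common divisor of the degrees of two curves. We give a short proof of this theorem. Like the original one, it starts from the criterion of Amiot and Grimeland. The rest is a count of strands on a graph with three branches, followed by Euclid's algorithm.
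\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A surface algebra is a gentle algebra defined by a triangulation $\Delta$ of a marked surface and an admissible cut $d$ \cite{DRS}. The cut gives every closed curve $\gamma$ an integer degree $d(\gamma)$. By a theorem of Amiot and Grimeland \cite{AG}, two surface algebras are derived equivalent exactly when a homeomorphism of the surface matches their degrees. For the torus with one boundary component, Amiot \cite{Am} turned this criterion into a number: the derived equivalence class is determined by $\gcd(d(a),d(b))$, where $a$ and $b$ are simple closed curves generating the homology (Theorem~\ref{main}).

The difficulty is that the degree is not a function of the homology class. One has to show that it agrees with a linear form on those simple closed curves which are not null-homologous. In \cite{Am} this is done first for the once punctured torus, by pushing lifted curves across the punctures of $\mathbb R^2\setminus\Z^2$ with four kinds of local moves. A second argument then brings back the boundary. The theorem has since become a special case of the derived classification of gentle algebras \cite{APS,Op}, whose numerical form rests on the work of Kawazumi \cite{Ka} and Lekili and Polishchuk \cite{LP}. That approach is far more general. To apply it here, one constructs a line field, compares its winding numbers with the degrees, and determines how the mapping class group acts on winding numbers.

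In this paper we prove linearity directly. After pruning, the dual graph of $\Delta$ consists of two vertices joined by three branches (Lemma~\ref{theta}). A simple curve which cuts off all six corners at these vertices is parallel to the boundary. Any other one misses a corner, which forces it to be a concatenation without cancellation of two basic loops (Lemma~\ref{corner}). Along such a concatenation the degrees add. No local moves or line fields are needed, and neither are generators of the mapping class group or the classification of simple curves on the torus. Apart from elementary topology of surfaces, the only input is the criterion of \cite{AG}.

The plan of proving linearity and then letting ${\rm SL}(2,\Z)$ act is Amiot's, and the dual graph appears in \cite[\S 2.3]{Am}. Counting normal segments in a triangle is a classical technique. Lemma~\ref{corner} is a version of the known fact that the cyclic word of a non-separating simple curve on the punctured torus contains each generator with only one sign (see \cite{CMZ,Se}). Computations of the genus one invariant on ribbon graphs can also be found in \cite{CT}. Our contribution is to observe that this lemma, read on the dual graph of $\Delta$ itself, gives the linearity at once.

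\section{Preliminaries}

Throughout, $S$ is a compact oriented surface of genus $1$ with one boundary component, and $M\subset\partial S$ is a finite non-empty set of marked points. Closed curves are oriented and lie in the interior of $S$. We write $[\gamma]$ for the class of $\gamma$ in $H_1(S,\Z)\simeq\Z^2$. Greatest common divisors are non-negative, and $\gcd(0,0)=0$.

\subsection{Surface algebras}

Let $\Delta$ be a triangulation of $(S,M)$. Each triangle has three distinct sides, which are arcs or boundary segments and are cyclically ordered by the orientation of $S$. The triangle is \emph{internal} if all its sides are arcs. The vertices of the quiver $Q^\Delta$ are the arcs. Each angle between two arcs gives an arrow, which points in the direction of the cyclic order. Thus the angles of an internal triangle form an oriented $3$-cycle.

An \emph{admissible cut} $d$ gives degree $1$ to exactly one arrow of each internal triangle, and degree $0$ to all other arrows. Let $k$ be a field. The Jacobian algebra of $\Delta$ is the quotient of $kQ^\Delta$ by the products of two consecutive arrows of the same internal triangle. It is graded by $d$, and its degree zero part is the \emph{surface algebra} $\Lambda=(\Delta,d)$.

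\subsection{Degree of a curve}

Call a closed curve \emph{normal} if it is transverse to the arcs of $\Delta$ and is cut by them into segments, each joining two different sides of a triangle. A non-contractible simple closed curve is isotopic to a normal simple curve: it suffices to minimize the number of crossings with the arcs. Each segment of a normal curve $\gamma$ cuts off an angle $\alpha$. It contributes $d(\alpha)$ if it runs in the direction of $\alpha$, and $-d(\alpha)$ otherwise. The \emph{degree} $d(\gamma)$ is the sum of these contributions. Reversing $\gamma$ changes its sign.

The \emph{dual graph} $\Gamma$ has a vertex in each triangle and an edge across each arc. Since the marked points lie on the boundary, $S$ is a thickening of $\Gamma$ and retracts onto it by deformation. A normal curve follows a closed walk in $\Gamma$ without backtracking, and this walk determines its degree. A non-trivial free homotopy class contains exactly one such walk, up to the starting point. So $d(\gamma)$ depends only on the free homotopy class of $\gamma$.

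\subsection{The criterion of Amiot and Grimeland}

Fix two simple closed curves $u$ and $v$ which cross exactly once, transversally. Their classes form a basis of $H_1(S,\Z)$. For our surface, the main result of \cite{AG} reads as follows.

\begin{theorem}[{\cite[Thm 3.13]{AG}}]\label{criterion}
Two surface algebras $(\Delta,d)$ and $(\Delta',d')$ of $(S,M)$ are derived equivalent if and only if there is an orientation preserving homeomorphism $\Phi$ of $S$ with $\Phi(M)=M$ such that
\[ d(u)=d'(\Phi(u))\quad\text{and}\quad d(v)=d'(\Phi(v)).\]
\end{theorem}

The statement in \cite{AG} also compares the degrees of the curve surrounding the boundary. This degree is always $2$ \cite[\S 2.2]{AG}, so it imposes no condition.

\begin{remark}
The field is algebraically closed in \cite{AG}, while \cite{Am} uses the criterion over any field. This makes no difference, because derived equivalence of gentle algebras given by quivers with relations does not depend on the field, by the line field criterion of \cite{APS}. The field plays no role below.
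\end{remark}

\section{The derived invariant}

We prove the following result, which is \cite[Thm 3.1]{Am}.

\begin{theorem}[Amiot]\label{main}
Let $\Lambda=(\Delta,d)$ and $\Lambda'=(\Delta',d')$ be surface algebras of $(S,M)$, and let $a$ and $b$ be simple closed curves whose classes generate $H_1(S,\Z)$. The following conditions are equivalent:
\begin{enumerate}
\item $\Lambda$ and $\Lambda'$ are derived equivalent;
\item $\gcd(d(a),d(b))=\gcd(d'(a),d'(b))$.
\end{enumerate}
\end{theorem}

In subsection~\ref{sub core} we read a linear form $\ell_d$ off the dual graph, and in subsection~\ref{sub simple} we show that it computes the degree of simple curves. The theorem follows in subsection~\ref{sub proof}.

\subsection{The core of the dual graph}\label{sub core}

Delete from $\Gamma$ a vertex of valency $1$ together with its edge, and repeat as long as possible. Call the resulting graph $\Theta$. The surface $S$ is still a thickening of $\Theta$, and every closed walk without backtracking lies in $\Theta$. The boundary components of the thickening correspond to the \emph{boundary walks}, that is, the closed walks which always leave a vertex by the next edge in the cyclic order. As $\partial S$ is connected, there is only one boundary walk.

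\begin{lemma}\label{theta}
The graph $\Theta$ consists of two trivalent vertices $\tau$ and $\tau'$ joined by three paths, called \emph{branches}. The branches can be numbered so that their cyclic order is $(1,2,3)$ at both $\tau$ and $\tau'$.
\end{lemma}

\begin{proof}
All valencies are $2$ or $3$, and $\chi(\Theta)=\chi(S)=-1$. Hence there are exactly two trivalent vertices $\tau$ and $\tau'$, and they cut $\Theta$ into three branches. The boundary walk passes through all six angles of the triangles $\tau$ and $\tau'$. A branch with both ends at the same vertex would be a boundary walk through only one angle. So each branch joins $\tau$ to $\tau'$. If the two cyclic orders were opposite, any two branches would form a boundary walk through only two angles.
\end{proof}

We call the six angles of $\tau$ and $\tau'$ the \emph{corners}, and we label the sides of these triangles by the branches crossing them. For $ij\in\{12,23,31\}$, let $\alpha_{ij}$ and $\alpha'_{ij}$ be the arrows from side $i$ to side $j$ in $\tau$ and in $\tau'$. Let $w_i$ be the sum of the contributions of the triangles strictly between $\tau$ and $\tau'$, when branch $i$ is traversed from $\tau$ to $\tau'$.

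For $i\neq j$, let $x_{ij}$ be the closed walk which goes from $\tau$ to $\tau'$ by branch $i$ and returns by branch $j$. Then $x_{ji}$ is the reverse of $x_{ij}$, and
\begin{equation}\label{basic}
d(x_{ij})=w_i-w_j+d(\alpha'_{ij})-d(\alpha_{ij})\qquad\text{for } ij\in\{12,23,31\}.
\end{equation}
Each of $\tau$ and $\tau'$ has total degree $1$, so adding the three equalities gives
\[ d(x_{12})+d(x_{23})+d(x_{31})=1-1=0.\]
Now $H_1(S,\Z)=H_1(\Theta,\Z)$ is generated by $[x_{12}]$, $[x_{23}]$ and $[x_{31}]$, and the only relation is that their sum vanishes. Therefore there is a unique linear form
\[ \ell_d:H_1(S,\Z)\to\Z\quad\text{with}\quad \ell_d([x_{ij}])=d(x_{ij})\ \text{ for all } i\neq j.\]

\subsection{The degree is linear on simple curves}\label{sub simple}

\begin{lemma}\label{corner}
Let $\gamma$ be a normal simple closed curve with $[\gamma]\neq0$. After possibly reversing $\gamma$, there is a branch $i$ such that the walk of $\gamma$ is a concatenation of walks $x_{ij}$ with $j\neq i$.
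\end{lemma}

\begin{proof}
The walk of $\gamma$ lies in $\Theta$. Since $\gamma$ is simple, it runs through each branch $i$ in a certain number $m_i$ of parallel strands. For $\{i,j,l\}=\{1,2,3\}$, the number of segments joining sides $j$ and $l$ is $\frac12(m_j+m_l-m_i)$, both in $\tau$ and in $\tau'$.

Suppose that these three numbers are positive, so that every corner is cut off by some segment. Start from the segment nearest to one corner and follow $\gamma$. It enters a branch as an outermost strand, so it reaches the other end as the strand nearest to the next corner of the boundary walk. This corner is cut off by some segment, and segments do not cross, so our strand also turns around it, as the nearest segment. Continuing in this way, $\gamma$ follows the boundary walk and closes up after six corners (Figure~\ref{fig}, left). This contradicts $[\gamma]\neq 0$.

Hence, for some $i$, no segment joins the two sides other than $i$, either in $\tau$ or in $\tau'$. So every second passage of $\gamma$ between $\tau$ and $\tau'$ is by branch $i$. The passages alternate in direction, so those by branch $i$ all have the same direction. After reversing $\gamma$ if necessary, they go from $\tau$ to $\tau'$, which is the claim.
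\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,>=stealth]
\foreach \s in {0,7}{
\begin{scope}[xshift=\s cm]
\draw (0,0) rectangle (4,4);
\draw (0,0)--(4,4);
\node[below] at (2.6,0) {$2$};
\node[above] at (1.4,4) {$2$};
\node[left] at (0,2) {$3$};
\node[right] at (4,2) {$3$};
\node[fill=white,inner sep=1pt] at (1.35,1.35) {$1$};
\node at (3,0.85) {$\tau$};
\node at (1.15,3.15) {$\tau'$};
\draw[fill=gray!30] (0,0) circle (0.12);
\draw[fill=gray!30] (4,0) circle (0.12);
\draw[fill=gray!30] (0,4) circle (0.12);
\draw[fill=gray!30] (4,4) circle (0.12);
\end{scope}}
\draw[thick,red] (0.7,0) arc (0:90:0.7);
\draw[thick,red] (4,0.7) arc (90:180:0.7);
\draw[thick,red] (3.3,4) arc (180:270:0.7);
\draw[thick,red] (0,3.3) arc (270:360:0.7);
\draw[thick,red,->] (9,0)--(7,1);
\draw[thick,red,->] (11,1)--(7,3);
\draw[thick,red,->] (11,3)--(9,4);
\end{tikzpicture}
\caption{The triangles $\tau$ and $\tau'$, with each branch drawn as a gluing of two sides. Left: the segments nearest to the six corners close up. Right: a curve with no segment joining sides $2$ and $3$. Its walk is $x_{12}x_{13}x_{13}$.}\label{fig}
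\end{figure}

\begin{proposition}\label{linear}
If $\gamma$ is a simple closed curve with $[\gamma]\neq 0$, then $d(\gamma)=\ell_d([\gamma])$.
\end{proposition}

\begin{proof}
We may assume that $\gamma$ is normal. Both sides change sign when $\gamma$ is reversed, so by Lemma~\ref{corner} we may assume that its walk is a concatenation of $m_j$ copies of $x_{ij}$ and $m_l$ copies of $x_{il}$, where $\{i,j,l\}=\{1,2,3\}$. Cut the walk each time it passes the midpoint of a fixed edge of branch $i$. Each piece has exactly the same contributions as $x_{ij}$ or as $x_{il}$. Therefore
\[ d(\gamma)=m_j\,d(x_{ij})+m_l\,d(x_{il})=\ell_d\big(m_j[x_{ij}]+m_l[x_{il}]\big)=\ell_d([\gamma]).\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sub proof}

The classes $[a]$ and $[b]$ form a basis of $H_1(S,\Z)$, and in particular they are non-zero. By Proposition~\ref{linear}, the image of $\ell_d$ is generated by $\gcd(d(a),d(b))$, and likewise for $d'$. So condition (2) says that $\ell_d$ and $\ell_{d'}$ have the same image. Proposition~\ref{linear} also applies to $u$, $v$, $\Phi(u)$ and $\Phi(v)$. Hence the two equalities in Theorem~\ref{criterion} say that
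\begin{equation}\label{forms}
\ell_d=\ell_{d'}\circ\Phi_*,
\end{equation}
where $\Phi_*$ is the automorphism of $H_1(S,\Z)$ induced by $\Phi$.

\medskip

$(1)\Rightarrow(2)$. Theorem~\ref{criterion} provides $\Phi$ satisfying \eqref{forms}. As $\Phi_*$ is bijective, $\ell_d$ and $\ell_{d'}$ have the same image.

\medskip

$(2)\Rightarrow(1)$. Let $t\Z$ be the common image, with $t\geq0$. Record a linear form by its values $(m,n)$ on $[u]$ and $[v]$. The Dehn twist about $u$ and its inverse fix $[u]$ and send $[v]$ to $[v]\pm[u]$, and similarly with $u$ and $v$ exchanged. Composing a form with these maps gives the moves
\[ (m,n)\mapsto(m,n\pm m)\qquad\text{and}\qquad(m,n)\mapsto(m\pm n,n).\]
By Euclid's algorithm, they bring any pair with greatest common divisor $t$ to $(\pm t,0)$ or $(0,\pm t)$. They then bring it to $(t,0)$, since $(m,n)\mapsto(m,m+n)\mapsto(-n,m+n)\mapsto(-n,m)$. So there are products of Dehn twists $\Psi$ and $\Psi'$ with $\ell_d\circ\Psi_*=\ell_{d'}\circ\Psi'_*$. The homeomorphism $\Phi=\Psi'\circ\Psi^{-1}$ preserves the orientation, fixes $\partial S$ pointwise and satisfies \eqref{forms}. By Theorem~\ref{criterion}, $\Lambda$ and $\Lambda'$ are derived equivalent.\qed

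\begin{remark}
The rank of the Grothendieck group of $\Lambda$ is the number of arcs, namely $\sharp M+3$. So if $M$ is allowed to vary, the pair $\big(\sharp M,\gcd(d(a),d(b))\big)$ is a complete derived invariant.
\end{remark}

\subsection{An example and a consequence}

Write $\gcd(\Lambda)$ for the invariant of Theorem~\ref{main}. It generates the image of $\ell_d$, so
\[\gcd(\Lambda)=\gcd\big(d(x_{12}),d(x_{23})\big).\]
It can thus be computed from \eqref{basic} without drawing any curve.

Take for instance the triangulation with two marked points of \cite[\S 3.6]{Am}. It has five arcs $e_1,\dots,e_5$ and three internal triangles, with cyclically ordered sides $\tau=(e_1,e_2,e_4)$, $\tau'=(e_1,e_2,e_3)$ and $(e_4,e_3,e_5)$. Branch $1$ crosses $e_1$, branch $2$ crosses $e_2$, and branch $3$ crosses $e_4$ and then $e_3$. Consider the three cuts
\begin{gather*}
\{e_2\to e_4,\ e_2\to e_3,\ e_5\to e_4\},\qquad \{e_2\to e_4,\ e_2\to e_3,\ e_4\to e_3\},\\
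\{e_2\to e_4,\ e_3\to e_1,\ e_4\to e_3\}.
\end{gather*}
For each of them $d(x_{12})=0$, while
\[d(x_{23})=-d(e_4\to e_3)+d(e_2\to e_3)-d(e_2\to e_4)\]
equals $0$, $-1$ and $-2$ respectively. We recover the invariants $0$, $1$ and $2$ found in \cite{Am}.

The same formula gives the upper bound proved in \cite[\S 3.6]{Am}.

\begin{corollary}
Every surface algebra $\Lambda$ of $(S,M)$ satisfies $\gcd(\Lambda)\leq 1+\frac12\sharp M$.
\end{corollary}

\begin{proof}
A triangle in the interior of a branch contributes $0$ or $\pm1$ to $w_i$, and contributes $0$ unless it is internal. If it is internal, its third side leads to a tree which was pruned from $\Gamma$. This tree contains a vertex of valency $1$ in $\Gamma$, that is, a triangle with two boundary segments. The pruned trees are disjoint and there are $\sharp M$ boundary segments, so $|w_1|+|w_2|+|w_3|\leq\frac12\sharp M$. By \eqref{basic}, both $|d(x_{12})|$ and $|d(x_{23})|$ are at most $1+\frac12\sharp M$, and hence so is their greatest common divisor.
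\end{proof}

\end{document}
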